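# Short proofs of the main theorems on nonlinear resistance forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puchert and Schmidt introduced nonlinear resistance forms. They showed that the associated $t$-resistances satisfy the triangle inequality and add over serial circuits, and that all resistance forms and $p$-resistance forms are examples. We prove these results at full strength without convex duality, Orlicz functionals, reflexivity or weak topologies. The only result quoted for this purpose is Clarkson's inequality for two real numbers. We also give short direct proofs of their criteria for compatibility with contractions and for lower semicontinuity.

## 1. Statements and earlier work

Let $X\ne\emptyset$ and give $\mathbb R^X$ the topology of pointwise convergence. We abbreviate "lower semicontinuous" to lsc. For $\mathcal E:\mathbb R^X\to[0,\infty]$ with $\mathcal E(0)=0$ and $t>0$, put
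$$R(x,y)=\sup_{\mathcal E(f)\le1}\big(f(x)-f(y)\big),\qquad \mathcal R_t(x,y)=\sup_f\big[t(f(x)-f(y))-\mathcal E(f)\big].$$
Define $R_\infty(x)$ and $\mathcal R_{t,\infty}(x)$ likewise, with $f(x)$ in place of $f(x)-f(y)$. Write $\mathcal D=\{\mathcal E<\infty\}$, and call $\mathcal E$ *symmetric* if $\mathcal E(-f)=\mathcal E(f)$ for all $f$.

A *normal contraction* is a 1-Lipschitz map $C:\mathbb R\to\mathbb R$ with $C(0)=0$. It *operates* on $\mathcal E$ if
$$\mathcal E(f+Cg)+\mathcal E(f-Cg)\le\mathcal E(f+g)+\mathcal E(f-g)\qquad\text{for all }f,g.$$
A *nonlinear resistance form* is a convex lsc functional $\mathcal E$, with $\mathcal E(0)=0$ and $R$ finite, on which all normal contractions operate.

The two earlier notions share the following axioms, where $1<p<\infty$.

**(RF)** $\mathcal D$ is a vector space separating points, $\|\cdot\|=\mathcal E^{1/p}$ is a seminorm on $\mathcal D$ with kernel $\mathbb R1$, the quotient $\mathcal D/\mathbb R1$ is complete, and $R$ is finite.

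A *resistance form* (Kigami [Ki]) is a quadratic form that satisfies (RF) with $p=2$ and $\mathcal E((0\vee f)\wedge1)\le\mathcal E(f)$ for all $f$. A *$p$-resistance form* (Kajino–Shimizu [KS]) satisfies (RF) and the following property.

**(GC)** If $1\le q_1\le p\le q_2\le\infty$ and $T:(\mathbb R^m,\ell^{q_1})\to(\mathbb R^n,\ell^{q_2})$ is 1-Lipschitz with $T(0)=0$, then for all $f\in\mathcal D^m$ we have $T(f)\in\mathcal D^n$ and $\big|(\|T_j(f)\|)_j\big|_{q_2}\le\big|(\|f_i\|)_i\big|_{q_1}$.

Our main theorem collects the results announced in the abstract of [PS]. They are Theorems 4.13, 4.17, 4.20 and 4.6, Remark 4.12 and Proposition 5.11 there.

**Theorem 1.**

**(a) Metric.** *For a nonlinear resistance form, $\mathcal R_t(x,z)\le\mathcal R_t(x,y)+\mathcal R_t(y,z)$. If $\mathcal E$ is symmetric, so is $\mathcal R_t$. If $\kappa\mathcal E(f)\le\mathcal E(2f)$ on $\mathcal D$ for some $\kappa>2$ (the $\nabla_2$-condition), then $\mathcal R_t$ is finite. Under both conditions $\mathcal R_t$ is a pseudometric.*

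**(b) Serial circuits.** *For $i=1,2$, let $\mathcal E_i$ be nonlinear resistance forms on disjoint sets $X_i$ that vanish on constants, and let $\xi_i\in X_i$. Let $W:\mathbb R\to[0,\infty]$ be convex and lsc, with $W(0)=0$ and $\{W\le1\}$ bounded. Then*
$$\mathcal E(f)=\mathcal E_1(f|_{X_1})+W\big(f(\xi_1)-f(\xi_2)\big)+\mathcal E_2(f|_{X_2})$$
*is a nonlinear resistance form that vanishes on constants. For $x_i\in X_i$,*
$$\mathcal R_{t,\mathcal E}(x_1,x_2)=\mathcal R_{t,\mathcal E_1}(x_1,\xi_1)+\sup_{s\in\mathbb R}[ts-W(s)]+\mathcal R_{t,\mathcal E_2}(\xi_2,x_2).$$

**(c) Homogeneous case.** *Let $\mathcal E$ be positively $p$-homogeneous. If $p>1$, then $\mathcal R_t=(p-1)(tR/p)^{p/(p-1)}$. If $p=1$, then $\mathcal R_t=0$ where $tR\le1$, and $\mathcal R_t=\infty$ elsewhere. The same formulas relate $\mathcal R_{t,\infty}$ and $R_\infty$.*

**(d) Earlier notions.** *Every $p$-resistance form and every resistance form is a nonlinear resistance form.*

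Part (b) contains both series laws of [PS]. If $W=\infty$ off $0$, the points $\xi_1,\xi_2$ are identified and the middle term is $0$. If $W(s)=s^2/(4\varepsilon)$, the middle term is $\varepsilon t^2$.

The introduction of [PS] also highlights criteria for two of the axioms. We prove these as Theorems 2 and 3, in Sections 3 and 4.

### What is new

The statements are due to Puchert and Schmidt, apart from small extensions: $W$ is general in (b), part (c) needs neither convexity nor semicontinuity, and the main equivalence in Theorem 2 needs no convexity. The contribution is the proofs.

| Result | The proof in [PS] uses | The proof here uses |
|---|---|---|
| 1(a), triangle inequality | a cut at one level, and three cases | the same cut, with no cases |
| 1(a), finiteness | Fenchel–Moreau, the Orlicz–Luxemburg comparison, $\Delta_2/\nabla_2$ duality | one rescaling |
| 1(b) | two proofs, the second by matching upper and lower bounds | one identity |
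| 1(c) | duality for homogeneous functionals | a supremum in one variable |
| 1(d), semicontinuity | reflexivity, then Lemmas 2.10, 2.11 and Theorems 2.12, 2.14, 3.10, building on [SZ] | a minimizing net is Cauchy |
| 2 | finite approximation, then the theory of nonlinear Dirichlet forms [Pu, Cla, BP] | two telescoping sums |
| 3(b), (c) | the same chain as 1(d), with locally convex quotients | compactness of sublevel sets |

The triangle inequality and the first series law already had short proofs, and we keep their ideas. We also keep the elementary arguments of [PS, Lemmas 2.9, 4.19, 5.10], written out in full below. The main savings are in the other rows.

Two other routes are known. Semicontinuity of $p$-resistance forms can be deduced from their description as limits of finite traces [KS2, §2], which extends Kigami's and requires the theory of traces. For contractions, [Pu] also gives a direct argument, following [BH], from a different generating family. It needs a density lemma and three case lemmas. The triangle inequality for $R^{p/(p-1)}$, for $p$-resistance forms, is due to [KS].

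## 2. Proof of Theorem 1

We start with two observations.

First, substitute $v=f-g$, $w=2g$ and $P(r)=r/2+C(r/2)$. Then $P$ is a nondecreasing normal contraction, and $C$ operates if and only if
$$\mathcal E(v+P(w))+\mathcal E(v+w-P(w))\le\mathcal E(v)+\mathcal E(v+w)\qquad\text{for all }v,w.\tag{1}$$
Cut $w$ at a level $c\in\mathbb R$ into its lower and upper parts:
$$w_c=(w\wedge c)-(0\wedge c),\qquad w^c=(w\vee c)-(0\vee c),\qquad w=w_c+w^c.$$
Put $D_\beta(r)=|r-\beta|-|\beta|$. For $C=D_{c/2}$ we have $P(w)=w^c$. So $D_{c/2}$ operates if and only if
$$\mathcal E(v+w^c)+\mathcal E(v+w_c)\le\mathcal E(v)+\mathcal E(v+w)\qquad\text{for all }v,w.\tag{2}$$

Second, if $W:\mathbb R\to[0,\infty]$ is convex and $|\lambda|\le1$, then
$$W(a+\lambda b)+W(a-\lambda b)\le W(a+b)+W(a-b),\tag{3}$$
because the left side is convex and even in $\lambda$.

### Proof of (a)

Given $f$, let $c=f(y)$. By (2) with $v=0$, we have $\mathcal E(f^c)+\mathcal E(f_c)\le\mathcal E(f)$. Also $f(x)-c\le f^c(x)-f^c(y)$ and $c-f(z)\le f_c(y)-f_c(z)$. Hence
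$$t(f(x)-f(z))-\mathcal E(f)\le\big[t(f^c(x)-f^c(y))-\mathcal E(f^c)\big]+\big[t(f_c(y)-f_c(z))-\mathcal E(f_c)\big].$$
The right side is at most $\mathcal R_t(x,y)+\mathcal R_t(y,z)$, which proves the triangle inequality. Symmetry follows by replacing $f$ with $-f$. Clearly $\mathcal R_t\ge0$ and $\mathcal R_t(x,x)=0$.

For finiteness, write $R=R(x,y)$. For $g\in\mathcal D$, convexity gives $\mathcal E\big(g/(1+\mathcal E(g))\big)\le1$, so $g(x)-g(y)\le R(1+\mathcal E(g))$. Take $g=2^{-n}f$ with $f\in\mathcal D$. Then $\mathcal E(g)\le\kappa^{-n}\mathcal E(f)$, and therefore
$$t(f(x)-f(y))\le2^ntR+(2/\kappa)^n\,tR\,\mathcal E(f).$$
Choosing $n$ with $(2/\kappa)^ntR\le1$ gives $\mathcal R_t(x,y)\le2^ntR$. ∎

### Proof of (b)

Each summand of $\mathcal E$ is convex and lsc and vanishes on constants. Normal contractions operate on each summand. For the middle one this is (3), since $Cg(\xi_1)-Cg(\xi_2)=\lambda(g(\xi_1)-g(\xi_2))$ with $|\lambda|\le1$. If $\mathcal E(f)\le1$, then each summand is at most 1. This bounds each difference within $X_1$, each difference within $X_2$, and $|f(\xi_1)-f(\xi_2)|$. So $R$ is finite.

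For a constant $c$ and $0<\lambda<1$,
$$\mathcal E_i(\lambda g+c)\le\lambda\mathcal E_i(g)+(1-\lambda)\mathcal E_i\big(c/(1-\lambda)\big)\le\mathcal E_i(g).$$
Letting $\lambda\uparrow1$ gives $\mathcal E_i(g+c)\le\mathcal E_i(g)$. Using $-c$ gives equality.

With $f_i=f|_{X_i}$ and $s=f(\xi_1)-f(\xi_2)$, the quantity $t(f(x_1)-f(x_2))-\mathcal E(f)$ equals
$$\big[t(f_1(x_1)-f_1(\xi_1))-\mathcal E_1(f_1)\big]+\big[ts-W(s)\big]+\big[t(f_2(\xi_2)-f_2(x_2))-\mathcal E_2(f_2)\big].$$
Adding a constant to $f_1$ changes $s$ arbitrarily and leaves the outer brackets unchanged. So the three suprema can be taken independently. ∎

### Proof of (c)

Write $-\mathcal E(f)=\sup\{-s^p: s>0,\ \mathcal E(f)\le s^p\}$ and exchange the suprema. By homogeneity,
$$\mathcal R_t(x,y)=\sup_{s>0}\ \sup_{\mathcal E(f)\le s^p}\big[t(f(x)-f(y))-s^p\big]=\sup_{s>0}\big[tR(x,y)s-s^p\big].$$
Evaluating the last supremum gives the stated formulas. The same computation applies to $\mathcal R_{t,\infty}$. ∎

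### Proof of (d)

The main point is semicontinuity. We adapt the classical argument that produces nearest points in uniformly convex spaces.

**Lemma.** *Suppose that $\mathcal E$ satisfies (RF) and that, for some $1<s<\infty$,*
$$\|f+g\|^s+\|f-g\|^s\le2^s\max(\|f\|,\|g\|)^s\qquad(f,g\in\mathcal D).\tag{4}$$
*Then $\mathcal E$ is lsc.*

*Proof.* Set $\|\cdot\|=\infty$ off $\mathcal D$. Fix $f\in\mathbb R^X$ and let $m=\sup_U\inf_{g\in U}\|g\|$, where $U$ runs over the neighbourhoods of $f$. We must show that $\|f\|\le m$, so assume $m<\infty$.

For each pair $i=(U,\varepsilon)$ with $\varepsilon>0$, choose $g_i\in U$ with $\|g_i\|\le m+\varepsilon$. This gives a net $g_i\to f$ with $\limsup\|g_i\|\le m$. The midpoints $(g_i+g_j)/2$ also tend to $f$, so $\liminf_{i,j}\|g_i+g_j\|\ge2m$. By (4), $\|g_i-g_j\|\to0$.

By completeness, $\|g_i-g\|\to0$ for some $g\in\mathcal D$. Since $|h(x)-h(y)|\le R(x,y)\|h\|$ on $\mathcal D$,
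$$g(x)-g(y)=\lim_i\big(g_i(x)-g_i(y)\big)=f(x)-f(y).$$
So $f-g$ is constant, and $\|f\|=\|g\|\le m$. ∎

**$p$-resistance forms.** Convexity, $\mathcal E(0)=0$ and finiteness of $R$ follow from (RF). Let $r\le s$ be the numbers $p$ and $p/(p-1)$ in increasing order. Clarkson's inequality [Cl] for real numbers states that, for conjugate exponents $1<r\le2\le s$,
$$|a+b|^s+|a-b|^s\le2(|a|^r+|b|^r)^{s/r}.$$
Thus $(a,b)\mapsto2^{-1/s}(a+b,a-b)$ is 1-Lipschitz from $\ell^r$ to $\ell^s$. By (GC),
$$\|f+g\|^s+\|f-g\|^s\le2(\|f\|^r+\|g\|^r)^{s/r}.$$
This implies (4), since $1+s/r=s$. So $\mathcal E$ is lsc.

For a normal contraction $C$, define $T:\mathbb R^2\to\mathbb R^2$ by $T(a+b,a-b)=(a+Cb,a-Cb)$. Inequality (3) with $W=|\cdot|^p$, applied to the increments of $a$ and $b$, shows that $T$ is 1-Lipschitz on $\ell^p$. Now (GC) with $q_1=q_2=p$, applied to the pair $(f+g,f-g)$, says that $C$ operates.

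**Resistance forms.** The parallelogram law gives (4) with $s=2$, so $\mathcal E$ is lsc. Scaling and adding constants give $\mathcal E(((-n)\vee g)\wedge\alpha)\le\mathcal E(g)$ for $n,\alpha>0$. Letting $n\to\infty$ gives $\mathcal E(g\wedge\alpha)\le\mathcal E(g)$. By the parallelogram law, $r\mapsto r\wedge\alpha$ operates. By Theorem 2, proved next, all normal contractions operate. ∎

## 3. The contraction criterion

Put $C_\alpha(r)=r\wedge\alpha$. The following contains [PS, Theorem 4.9].

**Theorem 2.** *For lsc $\mathcal E:\mathbb R^X\to[0,\infty]$, the following are equivalent.*

(i) *All normal contractions operate.*

(ii) *$C_\alpha$ operates for every $\alpha>0$.*

(iii) *$D_\beta$ operates for every $\beta\in\mathbb R$.*

*If $\mathcal E$ is convex and positively $p$-homogeneous, it suffices that $C_1$ operates, or that $D_1$ operates.*

*Proof.* Clearly (i) implies (ii). When proving (1) or (2), we may fix $v,w$ with $\mathcal E(v)+\mathcal E(v+w)<\infty$.

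**(ii) ⇒ (iii).** Let $c>0$ and set
$$\varphi(s)=\mathcal E(v+sw^c),\qquad\psi(s)=\mathcal E(v+w_c+sw^c).$$
The contraction $C_{c/2}$ corresponds to $P(u)=u_c+u^c/2$. For $h>0$, the function $u=w_c+2hw^c$ has lower part $w_c$ and upper part $2hw^c$. So (1), applied to $v+(s-h)w^c$ and $u$, gives
$$\varphi(s)+\psi(s)\le\varphi(s-h)+\psi(s+h).\tag{5}$$
Since $\varphi(0)$ and $\psi(1)$ are finite, (5) and repeated bisection show that $\varphi$ and $\psi$ are finite at every dyadic point of $(0,1)$. Take $h=2^{-n}$ and sum (5) over $s=h,2h,\dots,1-h$. The sum telescopes to
$$\varphi(1-h)+\psi(h)\le\varphi(0)+\psi(1).$$
Letting $h\to0$ gives (2), by semicontinuity.

Thus $D_\beta$ operates for $\beta>0$. The identity $D_{-\beta}(g)=D_\beta(-g)$ covers negative parameters, and letting $\beta\downarrow0$ covers $D_0$.

**(iii) ⇒ (i).** For a finite union of intervals $S\subset\mathbb R$, put
$$P_S(r)=\int_0^r1_S,\qquad F(S)=\mathcal E(v+P_S(w)).$$
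Changing $S$ at finitely many points has no effect. Let $H(c)=F((-\infty,c))$. Then $H(-\infty)=\mathcal E(v)$ and $H(\infty)=\mathcal E(v+w)$. For real $c$, the value $H(c)=\mathcal E(v+w_c)$ is finite by (2).

We claim that, for $-\infty\le c<d\le\infty$ and every finite union of intervals $A\subset(-\infty,c)$,
$$F(A\cup(c,d))\le F(A)+H(d)-H(c).\tag{6}$$
For $c=-\infty$ this is an equality. Otherwise put $B=(-\infty,c)\setminus A$ and $G=P_{B\cup(c,d)}$. Since $G$ is nondecreasing and $G(0)=0$, the lower part of $G(w)$ at level $G(c)$ is
$$G(w\wedge c)-G(0\wedge c)=P_B(w).$$
Its upper part is therefore $P_{(c,d)}(w)$. So (6) is (2) with $v,w,c$ replaced by $v+P_A(w)$, $G(w)$, $G(c)$.

Now split $\mathbb R$ into finitely many intervals, each contained in $S$ or in its complement. Build each of these two sets from left to right, using (6) at every step. Every interval is used exactly once, so the increments of $H$ telescope:
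$$F(S)+F(\mathbb R\setminus S)\le2F(\emptyset)+H(\infty)-H(-\infty)=\mathcal E(v)+\mathcal E(v+w).$$
This is (1) for $P_S$.

Finally, let $P$ be any nondecreasing normal contraction, and put
$$S_n=\bigcup_{k=-n^2}^{n^2-1}\Big(\tfrac kn,\ \tfrac kn+P\big(\tfrac{k+1}n\big)-P\big(\tfrac kn\big)\Big).$$
The 1-Lipschitz functions $P_{S_n}$ and $P$ agree at all points $k/n\in[-n,n]$. Hence $P_{S_n}\to P$ pointwise, and semicontinuity gives (1) for $P$.

**The homogeneous case.** We have $C_1=(\mathrm{id}-D_1)/2$, and $g\mapsto\mathcal E(f+g)+\mathcal E(f-g)$ is convex and even. So if $D_1$ operates, then $C_1$ does. If $C_1$ operates, apply its inequality to $f/\alpha,\ g/\alpha$ and multiply by $\alpha^p$ to obtain (ii). ∎

The left-to-right summation is the greedy argument of Edmonds [Ed] and Shapley [Sh] for submodular and supermodular set functions. For $c\ge0$, inequality (2) is known in discrete convex analysis as translation submodularity [Mu].

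By dominated convergence, the same proof works for lsc functionals on $L^2(\mu)$. It therefore also reproves the equivalence that [PS] imports from [Pu].

## 4. The criteria for lower semicontinuity

Nothing above depends on this section. Let $\mathcal E$ be convex with $\mathcal E(0)=0$. For $1\le p<\infty$, $\alpha>0$ and finite $K\subset X$, put
$$\mathcal E^{\alpha,K}(f)=\inf_g\Big[\mathcal E(g)+\alpha\sum_{x\in K}|f(x)-g(x)|^p\Big].$$

For symmetric $\mathcal E$, let $\|f\|=\inf\{\lambda>0:\mathcal E(f/\lambda)\le1\}$. This is the Luxemburg seminorm on $M=\{f:\|f\|<\infty\}$. Let $N$ be its kernel. Call $\mathcal E$ *reflexive* if the completion of $M/N$ is reflexive. Call it *left-continuous* if $\mathcal E(\lambda f)\to\mathcal E(f)$ as $\lambda\uparrow1$, for every $f$.

The following is [PS, Theorems 3.15, 3.10, 3.11].

**Theorem 3.**

(a) *For each $p$, the functional $\mathcal E$ is lsc if and only if $\mathcal E=\sup_{\alpha,K}\mathcal E^{\alpha,K}$.*

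*In (b) and (c), assume that $\mathcal E$ is symmetric and reflexive.*

(b) *Suppose that $N=\mathbb R1$ and $R$ is finite. Then $\mathcal E$ is lsc if and only if it is sequentially lsc, and this holds if and only if it is left-continuous and $M/N$ is complete.*

(c) *$\mathcal E$ is lsc with $N=0$ and $R$ finite if and only if $\mathcal E$ is left-continuous, $M$ is a Banach space and $R_\infty$ is finite.*

*Proof of (a).* Each $\mathcal E^{\alpha,K}$ is a finite convex function of $f|_K$, hence continuous. So the supremum is lsc, and it is clearly at most $\mathcal E$.

Conversely, let $\mathcal E$ be lsc and $0\le c<\mathcal E(f)$. There are a finite $K$ and $\delta>0$ such that $\mathcal E(g)>c$ whenever $\sum_K|f-g|^p<\delta$. Then $\mathcal E^{\alpha,K}(f)\ge c$ for $\alpha>c/\delta$.

*Proof of (b) and (c).* Both sides of (c) imply that $N=0$ and that $R$ and $R_\infty$ are finite. For the right side, use $R(x,y)\le R_\infty(x)+R_\infty(y)$. For the left side, suppose that $\mathcal E(f_n)\le1$ and $f_n(x)\to\infty$. Since $R$ is finite, $cf_n/f_n(x)\to c1$ pointwise for every $c>0$. These functions eventually have energy at most 1, so $\mathcal E(c1)\le1$ for all $c>0$. This contradicts $N=0$.

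We may therefore assume these three properties in (c). Put $\pi f=f$ in case (c), and $\pi f=f-f(o)$ in case (b), with $o\in X$ fixed. In both cases $f-\pi f\in N$, and $B=\pi M$ is a normed space isometric to $M/N$. Evaluation at $x$ is continuous on $B$, with norm at most $R_\infty(x)$ or $R(x,o)$ respectively. It remains to prove
$$\text{sequentially lsc}\ \Longrightarrow\ \text{left-continuous and $B$ complete}\ \Longrightarrow\ \text{lsc}.$$

*First implication.* Left-continuity follows from semicontinuity and $\mathcal E(\lambda f)\le\mathcal E(f)$ for $0<\lambda<1$. A Cauchy sequence $(f_n)$ in $B$ has a pointwise limit $f=\pi f$. For $\varepsilon>0$ and large $n$,
$$\mathcal E\big((f-f_n)/\varepsilon\big)\le\liminf_m\mathcal E\big((f_m-f_n)/\varepsilon\big)\le1.$$
So $f\in B$ and $\|f-f_n\|\to0$.

*Second implication.* Let $0\le c<\infty$. Suppose that $\|f-f_n\|\to0$ and $\mathcal E(f_n)\le c$. For $0<\lambda<1$ and large $n$,
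$$\mathcal E(\lambda f)\le\lambda\mathcal E(f_n)+(1-\lambda)\,\mathcal E\Big(\tfrac\lambda{1-\lambda}(f-f_n)\Big)\le\lambda c+1-\lambda.$$
By left-continuity, $\mathcal E(f)\le c$. So $L=\{f\in B:\mathcal E(f)\le c\}$ is norm closed. Taking constant sequences also shows that $\mathcal E\circ\pi=\mathcal E$.

The set $L$ is convex, and it is bounded since $\|f\|\le1+\mathcal E(f)$. Closed bounded convex subsets of a reflexive Banach space are weakly compact. Since evaluations are weakly continuous, $L$ is compact, hence closed, in $\mathbb R^X$. As $\pi$ is continuous on $\mathbb R^X$, the set $\{\mathcal E\le c\}=\pi^{-1}(L)$ is closed. ∎

## References

[BH] G. Brigati, I. Hartarsky, *The normal contraction property for non-bilinear Dirichlet forms*, arXiv:2205.02928.

[BP] Ph. Bénilan, C. Picard, *Quelques aspects non linéaires du principe du maximum*, Lecture Notes in Math. 713, Springer, 1979.

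[Cl] J. A. Clarkson, *Uniformly convex spaces*, Trans. Amer. Math. Soc. 40 (1936), 396–414.

[Cla] B. Claus, *Non-linear Dirichlet forms*, PhD thesis, TU Dresden, 2021.

[Ed] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and Their Applications, Gordon and Breach, 1970.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[KS] N. Kajino, R. Shimizu, *Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets*, arXiv:2404.13668.

[KS2] N. Kajino, R. Shimizu, *$p$-Energy forms on fractals: recent progress*, arXiv:2501.09002.

[Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.

[PS] S. Puchert, M. Schmidt, *Nonlinear resistance forms*, arXiv:2507.03426.

[Pu] S. Puchert, *Nonlinear Beurling-Deny criteria*, arXiv:2502.03691.

[Sh] L. S. Shapley, *Cores of convex games*, Internat. J. Game Theory 1 (1971), 11–26.

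[SZ] M. Schmidt, I. Zimmermann, *The extended Dirichlet space and criticality theory for nonlinear Dirichlet forms*, arXiv:2501.18391.
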